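\documentclass[a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\hone}{{\mathcal H}^1}
\newcommand{\F}{{\mathcal F}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rs}{|\overline{\partial\F}|}

\title[The relaxed unilateral slope for arbitrary cracks]
{The relaxed unilateral slope of the Mumford-Shah functional\\ for arbitrary cracks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
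\begin{abstract}
We compute the relaxed unilateral slope of the planar Mumford-Shah functional, introduced by Dal Maso and Toader, for every displacement and every crack of finite length. We give necessary and sufficient conditions for it to be finite, and prove that it then equals twice the $L^2$ norm of the divergence of the approximate gradient. Examples show that the conditions are sharp.
\end{abstract}
\maketitle

\section{INTRODUCTION}

Gradient flows of nonsmooth energies are usually formulated by means of the metric slope (see \cite{AGS}). For the Mumford-Shah functional, Dal Maso and Toader \cite{DT} proposed a unilateral version of this notion, suited to cracks that cannot heal. They showed that it is not lower semicontinuous, and computed its relaxation for a class of piecewise smooth cracks. Here we compute the relaxed slope in all cases.

Let $\Om\subset\R^2$ be a bounded open set with Lipschitz boundary. We follow \cite{AFP} for $SBV$ functions: $\nabla u$ is the approximate gradient, $S(u)$ the approximate discontinuity set, and $D^ju=[u]\,n\,\hone\lfloor S(u)$ the jump part of $Du$. We write $\|\cdot\|$ and $(\cdot|\cdot)$ for the norm and the scalar product of $L^2$, and $\simeq$ for equality of sets up to an $\hone$-null set. Let $SBV^2(\Om)$ be the space of all $u\in SBV(\Om)\cap L^2(\Om)$ with $\|\nabla u\|+\hone(S(u))<+\infty$. If $S\subset\Om$ has finite length, $SBV^2(\Om,S)$ is the subspace defined by $\hone(S(u)\setminus S)=0$, and $SBV^2_0(\Om,S)$ consists of its elements with zero trace on $\partial\Om$. We call $S$ a \emph{jump set} if $S\simeq S(z)$ for some bounded $z\in SBV^2(\Om)$.

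For $u\in SBV^2(\Om,S)$ put $\F(u,S):=\|\nabla u\|^2+\hone(S)$. The unilateral slope is
$$
|\partial\F|(u,S):=\limsup_{v\to u\text{ in }L^2(\Om)}\frac{(\F(u,S)-\F(v,S\cup S(v)))^+}{\|v-u\|}\,.
$$
If only competitors $v$ with the same trace as $u$ are allowed, one obtains $|\partial\F|_b(u,S)\le|\partial\F|(u,S)$. By \cite[Proposition~1.1]{DT}, if $|\partial\F|_b(u,S)$ is finite there is $f\in L^2(\Om)$ with $2\|f\|\le|\partial\F|_b(u,S)$ and
\begin{equation}\label{neu}
(\nabla u|\nabla\varphi)=(f|\varphi)\qquad\forall\varphi\in SBV^2_0(\Om,S)\,.
\end{equation}
If $|\partial\F|(u,S)$ is finite, (\ref{neu}) holds for all $\varphi\in SBV^2(\Om,S)$. These facts follow by differentiating $\F(u+t\varphi,S)$, and depend neither on the dimension nor on the smoothness of $\partial\Om$.

In \cite[Theorem~1.2]{DT} the slope is shown to equal $2\|f\|$ when $S$ is a $C^1$ manifold without boundary and $u$ is piecewise $C^1$. Our first result removes the regularity of $S$.

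\begin{theorem}\label{slope}
Let $S$ be a jump set and let $u\in SBV^2(\Om,S)$ satisfy (\ref{neu}) with $f\in L^2(\Om)$. If $\nabla u$ is bounded, then $|\partial\F|_b(u,S)=2\|f\|$. If moreover (\ref{neu}) holds for all $\varphi\in SBV^2(\Om,S)$, then $|\partial\F|(u,S)=2\|f\|$.
\end{theorem}

The relaxation is based on the $\sigma^2$-convergence of \cite{DFT}. A sequence $S_k\subset\Om$ with bounded length $\sigma^2$-converges to $S$ if the following two properties hold.
\begin{itemize}
\item[($\sigma$1)] Whenever $k_j\to\infty$, $w_j\in SBV^2(\Om,S_{k_j})$ is bounded in $L^\infty(\Om)$, $w_j\to w$ a.e., and $\nabla w_j\wto\nabla w$ in $L^2$, we have $w\in SBV^2(\Om,S)$.
\item[($\sigma$2)] There are $z\in SBV^2(\Om)$ with $S(z)\simeq S$ and $z_k\in SBV^2(\Om,S_k)$, bounded in $L^\infty(\Om)$, with $z_k\to z$ a.e.\ and $\nabla z_k\wto\nabla z$ in $L^2$.
\end{itemize}
The relaxed slopes of \cite{DT} are
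$$
\rs(u,S):=\inf\,\liminf_{k}|\partial\F|(u_k,S_k)\,,\qquad
\rs_b(u,S):=\inf\,\liminf_{k}|\partial\F|_b(u_k,S_k)\,.
$$
Both infima run over all sequences with $u_k\in SBV^2(\Om,S_k)$, $u_k\to u$ and $\nabla u_k\wto\nabla u$ in $L^2$, and $S_k$ $\sigma^2$-converging to $S$. As usual $\inf\emptyset=+\infty$.

To describe them we need some notation. Given a field $\sigma\in L^2$ with $f:=-\dv\sigma\in L^2$, and $w\in SBV^2$, let $P_\sigma w$ be the distribution
\begin{equation}\label{pair}
\langle P_\sigma w,\varphi\rangle:=(f|w\varphi)-(\sigma|\varphi\nabla w+w\nabla\varphi)\,.
\end{equation}
This is Anzellotti's pairing \cite{Anz} of $\sigma$ and $Dw$, minus $\sigma\cdot\nabla w$. If $\sigma$ is continuous, mollification shows that $P_\sigma w=\sigma\cdot D^jw$. We write $P$ for $P_{\nabla u}$.

According to \cite[Proposition~1.3]{DT}, if $\rs_b(u,S)$ is finite then
\begin{equation}\label{div}
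-\dv(\nabla u)=f\quad\text{in }{\mathcal D}'(\Om)\,,\quad\text{with }f\in L^2(\Om)\,,
\end{equation}
and moreover $Pu\ge0$ and $2\|f\|\le\rs_b(u,S)$. If $\rs(u,S)$ is finite, then also
\begin{equation}\label{divb}
(\nabla u|\nabla\varphi)=(f|\varphi)\qquad\forall\varphi\in C^\infty(\overline\Om)\,.
\end{equation}
The converse, with the value $2\|f\|$, is proved in \cite[Theorem~1.4]{DT} under the following hypotheses. The set $S$ is compact in $\Om$, it is a $C^1$ manifold outside a finite set, and near that set its complement splits into finitely many Lipschitz pieces. Moreover $\partial\Om$ is $C^2$, $u$ is bounded, $S(u)\simeq S$, and $f\in L^q(\Om)$ with $q>2$. The relaxed slope was later compared with the slope of the Ambrosio-Tortorelli functional by Babadjian and Millot \cite{BM}, but we know of no formula for more general cracks. Our main result needs none of these hypotheses.

\begin{theorem}\label{main}
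Let $S\subset\Om$ with $\hone(S)<+\infty$ and let $u\in SBV^2(\Om,S)$. Put $\hat u:=\arctan u$; if $u$ is bounded, one may take $\hat u:=u$ instead. Then $\rs_b(u,S)<+\infty$ if and only if (\ref{div}) and the following conditions hold:
\begin{itemize}
\item[(A)] $Pu$ is a nonnegative measure with finite mass in $\Om$;
\item[(B)] there is a bounded $z\in SBV^2(\Om)$ with $S(z)\simeq S$ and
\begin{equation}\label{B}
\langle Pz,\varphi\rangle^2\le\langle P\hat u,\varphi^2\rangle\qquad\forall\varphi\in C^\infty_c(\Om)\,.
\end{equation}
\end{itemize}
In this case $\rs_b(u,S)=2\|f\|$.

Similarly, $\rs(u,S)<+\infty$ if and only if (\ref{div}), (\ref{divb}), and {\rm(B)} hold, and in this case $\rs(u,S)=2\|f\|$.
\end{theorem}

For smooth data, (B) says that the flux $\partial u/\partial n$ obeys a transmission law $\partial u/\partial n=\mu[\hat u]$ on $S$, with $\mu\ge0$, and that $\int_S\mu[z]^2d\hone$ is finite for some $z$ which opens the whole crack. When $u$ itself opens the whole crack, the condition simplifies.

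\begin{corollary}\label{cor}
If $S\simeq S(u)$, condition {\rm(B)} can be replaced by $P\hat u\ge0$ in both parts of Theorem~\ref{main}. In particular, if $u$ is also bounded, then $\rs_b(u,S)$ is finite if and only if (\ref{div}) and {\rm(A)} hold, and $\rs(u,S)$ is finite if and only if (\ref{div}) and (\ref{divb}) hold and $Pu\ge0$.
\end{corollary}

This contains \cite[Theorem~1.4]{DT}, because there $Pu$ has compact support. One might hope that the necessary conditions of \cite{DT} are always sufficient, but this is false. It can fail if $S$ is larger than $S(u)$ (Example~\ref{ex1}), if $Pu$ has infinite mass (Example~\ref{ex2}), and if $u$ is unbounded (Example~\ref{ex3}). The last part of Corollary~\ref{cor} also fails in $\R^3$ (Example~\ref{ex4}). We do not give a characterization in higher dimensions.

The proof in \cite{DT} rests on the theory of the Neumann sieve (see \cite{Mur}, \cite{Cor}, and the later paper \cite{DFZ}), which requires a limit crack lying on a manifold. For a general crack the measure $Pu$ may be concentrated on a Cantor set, and there are no traces to work with. We use instead a fine grid. In each square whose boundary meets the crack, the flow lines of $\nabla u$ define a planar electric network, which we then build out of cracks with controlled length.

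Several ideas come from earlier work. Functions of the stream function are used as test functions in \cite{ABC}, \cite{BG}, and \cite{GK}, to prove uniqueness results and chain rules for planar fields. Randomly translated grids are used as in \cite{Cha}. The construction of prescribed energies from thin conductors is in the spirit of \cite{CS}. The truncation in the proof of Theorem~\ref{slope} is related to the calibration of harmonic functions in \cite{ABD}.

\section{PROOF OF THE FORMULA FOR THE SLOPE}

\begin{proof}[Proof of Theorem~\ref{slope}]
Let $\sigma:=\nabla u$ and $L:=\|\sigma\|_\infty$; we may assume $L>0$. We first show that
\begin{equation}\label{gg}
|(\sigma|\nabla w)-(f|w)|\le L\int_{S(w)\setminus S}|[w]|\,d\hone
\end{equation}
for every bounded $w\in SBV^2(\Om)$ with zero trace. Let $z$ be a bounded function in $SBV^2(\Om)$ with $S(z)\simeq S$, and orient $\Sigma:=S(z)\cup S(w)$ by a normal $n$. If $\sigma_j$ are mollifications of $\sigma$, a subsequence of $\sigma_j\cdot n$ converges weakly$^*$ in $L^\infty(\Sigma,\hone)$ to some $g$ with $|g|\le L$. Hence $Pw=g[w]\hone\lfloor\Sigma$ and $Pz=g[z]\hone\lfloor\Sigma$. By (\ref{neu}) we have $Pz=0$, so $g=0$ a.e.\ on $S$. Since $w$ has zero trace, there are cut-off functions $\varphi_j\to1$ with $\int|w||\nabla\varphi_j|\,dx\to0$. Testing $Pw$ with them gives (\ref{gg}).

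If (\ref{neu}) holds on $SBV^2(\Om,S)$, we extend everything by zero to $\R^2$ and add $\partial\Om$ to $\Sigma$. Then $P_\sigma z=P_\sigma1_\Om=0$, so $g=0$ on $S\cup\partial\Om$, and (\ref{gg}) holds with no condition on the trace.

Now let $v\in SBV^2(\Om)$ be a competitor, let $w:=v-u$, and let $w'$ be the truncation of $w$ at the levels $\pm1/(4L)$. Since $|[w']|\le1/(2L)$, (\ref{gg}) gives
$$
-2(\sigma|\nabla w')\le2\|f\|\,\|w\|+\hone(S(v)\setminus S)\,.
$$
On $\{|w|>1/(4L)\}$ we have $-2\sigma\cdot\nabla w-|\nabla w|^2\le L^2\le16L^4w^2$. Therefore
\begin{align*}
\F(u,S)-\F(v,S\cup S(v))&=-2(\sigma|\nabla w)-\|\nabla w\|^2-\hone(S(v)\setminus S)\\
&\le2\|f\|\,\|w\|+16L^4\|w\|^2.
\end{align*}
So the slope is at most $2\|f\|$. The opposite inequality was recalled before (\ref{neu}).
\end{proof}

\section{CONSTRUCTION OF THE APPROXIMATING CRACKS}

We shall use the following theorem of Bourgain and Brezis \cite{BB}.

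\begin{theorem}\label{BB}
Let $O\subset\R^2$ be a bounded Lipschitz domain and let $f\in L^2(O)$ have zero mean. Then there is $\sigma_0\in C^0(\overline O;\R^2)\cap H^1(O;\R^2)$, vanishing on $\partial O$, with $-\dv\sigma_0=f$.
\end{theorem}

We always extend $\sigma_0$ by zero. Note also that, for bounded $w$, (\ref{pair}) makes sense for $\varphi\in H^1\cap L^\infty$. It is continuous along sequences $\varphi_j$ which are bounded in $L^\infty$ and converge in $H^1$.

The next proposition is the main step of the paper. Functions defined on $A_k$, and their gradients, are extended by zero.

\begin{proposition}\label{core}
Let $O\subset\R^2$ be a bounded Lipschitz open set. Let $\sigma\in L^2(\R^2;\R^2)$ with $f:=-\dv\sigma\in L^2(\R^2)$, and let $p,z\in SBV^2(\R^2)$ be bounded. Assume that $\sigma$, $p$, $z$ vanish outside $O$ and that
\begin{equation}\label{hyp}
\langle P_\sigma z,\varphi\rangle^2\le\langle P_\sigma p,\varphi^2\rangle\qquad\forall\varphi\in C^\infty_c(\R^2)\,.
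\end{equation}
Let $\Theta\in C^1(\R)$ with $\Theta(0)=0$ and $\Theta'\ge1$, and put $U:=\Theta(p)$ and $J:=S(p)\cup S(z)\cup\partial O$.

Then there are $\e_k\to0$, open sets $A_k$, and functions $U_k,z_k\in H^1(A_k)$ with the following properties.
\begin{itemize}
\item[(a)] $A_k$ lies in the $2\e_k$-neighbourhood of $O$, $|O\setminus A_k|=0$, and $\partial A_k$ is a finite union of segments. For an absolute constant $C_0$,
$$
\limsup_k\int_{\partial A_k}\phi\,d\hone\le C_0\int_J\phi\,d\hone\qquad\forall\phi\in C_c(\R^2),\ \phi\ge0\,.
$$
\item[(b)] $U_k\to U$ and $z_k\to z$ in $L^2(\R^2)$, $\|z_k\|_\infty\le\|z\|_\infty$, and $\limsup_k\|\nabla z_k\|^2\le\|\nabla z\|^2+1$.
\item[(c)] There are $\omega_k\to0$ such that, for all $w\in H^1(A_k)$,
$$
\Big|\int_{A_k}\big((\nabla U_k-\nabla U+\sigma)\cdot\nabla w-fw\big)\,dx\Big|\le\omega_k\|w\|_{H^1(A_k)}\,.
$$
\item[(d)] $P_\sigma U\ge0$, and $\|\zeta\nabla U_k\|^2\to\|\zeta\nabla U\|^2+\langle P_\sigma U,\zeta^2\rangle$ for all $\zeta\in C^\infty_c(\R^2)$.
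\end{itemize}
\end{proposition}

The topology of the plane enters through the following lemma. On the boundary of a square, $n$ is the outer normal.

\begin{lemma}\label{net}
Let $Q$ be a closed square, whose boundary is divided into $N$ open segments $I$ by a finite set containing the vertices. Let $v\in C^\infty(\R^2)$, $\tau:=\nabla^\perp v$, and $\delta>0$. Then there are at most $2N$ pairs $b=(I_b^-,I_b^+)$ of distinct segments, and for each of them:
\begin{itemize}
\item a number $\Phi_b>0$;
\item a compact connected set $R_b\subset Q$, which meets $\partial Q$ in two intervals $\alpha_b^\pm\subset I_b^\pm$;
\item a Lipschitz function $\psi_b\colon Q\to[0,1]$, which vanishes outside $R_b$.
\end{itemize}
The sets $R_b$ are pairwise disjoint and, for every $I$, every $b$, and $m=1,2$,
\begin{gather}
\int_I\tau\cdot n=\sum_{I_b^+=I}\Phi_b-\sum_{I_b^-=I}\Phi_b\,,\qquad
\sum_{I_b^+=I}\Phi_b+\sum_{I_b^-=I}\Phi_b\le\int_I|\tau|\,,\label{bal}\\
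\tau\cdot\nabla\psi_b=0\,,\qquad|\nabla\psi_b|\le\frac{|\tau|}\delta\,,\qquad
\Big|\int_{\alpha_b^\pm}\psi_b^m\,\tau\cdot n\mp\Phi_b\Big|\le3\delta\,.\label{psi}
\end{gather}
\end{lemma}

\begin{proof}
By Sard's theorem, a.e.\ $t$ is a regular value of $v$ and of its restrictions to the sides, and is not attained at a division point. For such $t$ the set $Q\cap\{v=t\}$ consists of closed curves and of finitely many simple arcs with endpoints on $\partial Q$. We orient these arcs by $\tau$. Distinct arcs are disjoint.

We measure a family of arcs by integrating in $t$ the number of its members at level $t$. Up to a fixed sign, $\tau\cdot n$ is the tangential derivative of $v$. By the area formula, the arcs ending in an interval $\alpha\subset\partial Q$ have measure $\int_\alpha(\tau\cdot n)^+$, and those starting in $\alpha$ have measure $\int_\alpha(\tau\cdot n)^-$.

For $b=(I^-,I^+)$ let $\Phi_b$ be the measure of the arcs from $I^-$ to $I^+$, minus that of the arcs from $I^+$ to $I^-$. We keep the pairs with $\Phi_b>0$. Then (\ref{bal}) holds. These pairs are the edges of a simple outerplanar graph with $N$ vertices, so there are at most $2N$ of them.

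The arcs joining $I_b^-$ and $I_b^+$, in either direction, are ordered by their endpoints. Choose two of them, $\gamma_1\ne\gamma_2$, such that those not lying between $\gamma_1$ and $\gamma_2$ have measure at most $\delta$. Let $R_b$ be the closed region between $\gamma_1$ and $\gamma_2$. An arc belonging to another pair $b'$ has an endpoint outside $R_b$ and does not meet $\gamma_1\cup\gamma_2$, so it does not meet $R_b$. The same holds with $b$ and $b'$ exchanged, and hence $R_b\cap R_{b'}=\emptyset$.

Every arc with an endpoint in $\alpha_b^\pm$ stays in $R_b$. Therefore $|\int_{\alpha_b^\pm}\tau\cdot n\mp\Phi_b|\le\delta$. Let $t_i$ be the level of $\gamma_i$, and put
$$
g(t):=\min\{1,\dist(t,\{t_1,t_2\})/\delta\}\,,\qquad\psi_b:=g(v)1_{R_b}\,.
$$
This function is Lipschitz because $g(v)=0$ on $\gamma_1\cup\gamma_2$. Since
$$
\Big|\int_{\alpha_b^\pm}(1-\psi_b^m)\,\tau\cdot n\Big|=\Big|\int_{t_1}^{t_2}(1-g^m)\,dt\Big|\le2\delta\,,
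$$
we obtain (\ref{psi}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{core}]
We use the precise representatives of $p$, $z$, $U$. The constants $C$ may depend on the data, but not on $k$ or on the square under consideration. Let $\sigma_0$ be given by Theorem~\ref{BB} in a disc containing $\overline O$, and let $\omega$ be its modulus of continuity.

\smallskip
\emph{Step 1: the grid.} For $h\in L^1(\R)$, the Riemann sums $\e\sum_{i\in\mathbb Z}h(\e(y+i))$ converge to $\int h$ in $L^1(0,1)$, as functions of $y$. Indeed, this is clear for $h\in C_c(\R)$, and the sums have norm at most $\|h\|_{L^1}$. We combine this with Fubini's theorem and with the area formula on the rectifiable set $J$. Given a countable family of Borel functions $F\in L^1(\R^2)$, we find $\e_k\to0$ such that, for a.e.\ $y\in(0,1)^2$, the square grids $\Gamma_k$ with vertices $\e_k(y+\mathbb Z^2)$ satisfy
\begin{equation}\label{riem}
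\e_k\int_{\Gamma_k}F\,d\hone\to2\int_{\R^2}F\,dx\,,\qquad
\limsup_k\,\e_k\!\!\sum_{x\in J\cap\Gamma_k}\!\!\phi(x)\le2\int_J\phi\,d\hone
\end{equation}
for these $F$ and all nonnegative $\phi\in C_c(\R^2)$. We use the functions
$$
(|\sigma|^2+|\nabla p|^2+|\nabla z|^2-m)^+,\qquad|q-g|^2,\qquad|\nabla q-\Xi|^2,
$$
where $m\in\mathbb N$, $q\in\{U,z\}$, and $g$, $\Xi$ run over countable families of functions and fields in $C_c$ which are dense in $L^2$.

We fix $y$ so that, in addition, the following hold for every $k$.
\begin{itemize}
\item $J\cap\Gamma_k$ is finite and contains no vertex.
\item On every grid line, $p$ and $z$ are continuous and of class $H^1$ between consecutive points of $J$. Their derivatives are the tangential components of $\nabla p$ and $\nabla z$ (see \cite[Section~3.11]{AFP}).
\item If $\{x_1=t\}$ is a grid line, $t$ is a Lebesgue point of the $L^2(\R)$-valued map $x_1\mapsto(\sigma,p,z)(x_1,\cdot)$, and similarly for horizontal lines.
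\end{itemize}
By the last property the mollifications of $\sigma$ converge in $L^2$ on grid lines. Hence, for every square $Q$ of the grid,
\begin{equation}\label{green}
\int_Q(\sigma\cdot\nabla w-fw)\,dx=\int_{\partial Q}w\,\sigma\cdot n\qquad\forall w\in H^1(Q)\,.
\end{equation}

Write $\e:=\e_k\le1$. We consider only the closed squares which meet $\overline O$, and denote by $O_k$ the interior of their union. A square is \emph{bad} if $\partial Q\cap J\ne\emptyset$, and \emph{good} otherwise. Note that $\sigma=0$ near $\partial O_k$. For large $k$, every square with a side on $\partial O_k$ is bad, since its boundary meets $\partial O$.

The vertices and the points of $J$ divide the boundary of a bad square $Q$ into $N_Q\le5\,\#(J\cap\partial Q)$ open segments $I$. Put
\begin{align*}
e_Q:=\e^2&+\int_Q\big(|\sigma|^2+f^2+|\nabla\sigma_0|^2+|\nabla p|^2+|\nabla z|^2\big)\,dx\\
&+\e\int_{\partial Q}\big(|\sigma|^2+|\nabla p|^2+|\nabla z|^2\big)\,d\hone\,.
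\end{align*}
By (\ref{riem}) there are at most $C/\e$ bad squares, so their total area tends to $0$. Using the first type of functions $F$ and letting $m\to\infty$, we get
\begin{equation}\label{small}
\textstyle\sum_{Q\text{ bad}}e_Q\to0\,.
\end{equation}

\smallskip
\emph{Step 2: the network.} For a bad square $Q$, let $\beta$ be $\sigma_0$ minus its mean on $Q$. Then $\tau:=\sigma-\beta$ is divergence free and $|\beta|\le\omega(2\e)$ on $Q$. By the Poincar\'e and trace inequalities, $\int_Q|\beta|^2\le C\e^2e_Q$ and $\int_{\partial Q}|\beta|^2\le C\e e_Q$. Let $\delta:=e_Q/N_Q$. A sufficiently fine mollification $\tau'$ of $\tau$ satisfies
\begin{gather}
\frac1\delta\|\tau-\tau'\|_{L^2(Q)}\|\tau'\|_{L^2(Q)}+\int_{\partial Q}|\tau-\tau'|\le e_Q\,,\label{m1}\\
\e\int_{\partial Q}|\tau'|^2+\frac1\e\int_{\partial Q}|\sigma-\tau'|^2\le Ce_Q\,.\label{m2}
\end{gather}
We apply Lemma~\ref{net} to $\tau'$ and $\delta$ in each bad square. For $q\in\{p,z,U\}$, let $q_I$ be the value of $q$ at the midpoint of $I$, and let $\Delta_bq:=q_{I_b^+}-q_{I_b^-}$.

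We claim that there are positive numbers $\eta_k\to0$ such that
\begin{equation}\label{disc}
\sum_b\Phi_b\big(\lambda_b^2\Delta_bp+2\lambda_b\Delta_bz\big)\ge-1-L^2\eta_k
\qquad\text{if }L\ge1\text{ and }|\lambda_b|\le L\,,
\end{equation}
where the sum is over the pairs of all bad squares.

On a bad square $Q$ put $\psi:=\sum_b\lambda_b\psi_b$ and $\varphi_\rho:=\psi\min\{1,\dist(\cdot,\partial Q)/\rho\}$. Set $\varphi_\rho:=0$ elsewhere. By (\ref{hyp}),
\begin{equation}\label{quad}
\langle P_\sigma p,\varphi_\rho^2\rangle+2\langle P_\sigma z,\varphi_\rho\rangle+1\ge0\,.
\end{equation}
Let $q\in\{p,z\}$ and $m\in\{1,2\}$. We have $P_\sigma q=P_\tau q+\beta\cdot D^jq$. By the Lebesgue point property of the grid lines, as $\rho\to0$ the contribution of $Q$ to $\langle P_\sigma q,\varphi_\rho^m\rangle$ tends to
$$
\int_{\partial Q}q\psi^m\tau\cdot n-\int_Qq\,\tau\cdot\nabla(\psi^m)\,dx-\int_Q\psi^m\tau\cdot\nabla q\,dx+\int_{Q}\psi^m\beta\cdot dD^jq\,.
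$$
The last two terms are bounded by $CL^me_Q$ and by $L^m\omega(2\e)|Dq|(Q)$. In the second term $\tau$ can be replaced by $\tau-\tau'$, so this term is at most $CL^me_Q$ by (\ref{psi}) and (\ref{m1}). In the first term we replace $\tau$ by $\tau'$, and $q$ by $q_I$ on each $I$. The error is at most $CL^me_Q$, by (\ref{m1}), (\ref{m2}), and
$$
\osc_Iq\int_I|\tau'|\le|I|\,\|\nabla q\|_{L^2(I)}\|\tau'\|_{L^2(I)}\,.
$$
By (\ref{psi}), what remains differs from $\sum_b\lambda_b^m\Phi_b\Delta_bq$ by at most $CL^mN_Q\delta=CL^me_Q$. Thus (\ref{quad}) gives (\ref{disc}) with $\eta_k:=C\sum_Qe_Q+C\omega(2\e)$.

\smallskip
\emph{Step 3: the resistances.} In (\ref{disc}) take $|\lambda_b|=L$ and $\lambda_b\Delta_bz\le0$ when $\Delta_bp<0$, and $\lambda_b=0$ otherwise. Letting $L\to\infty$ we obtain $\sum_b\Phi_b(\Delta_bp)^-\le\eta_k$. Since $\Delta_bU$ has the sign of $\Delta_bp$ and $|\Delta_bp|\le|\Delta_bU|\le C|\Delta_bp|$, it follows that
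\begin{equation}\label{neg}
\textstyle\sum_b\Phi_b(\Delta_bU)^-\to0\,.
\end{equation}
Next take $L:=\eta_k^{-1/4}$ and $|\lambda_b|:=\min\{L,|\Delta_bz|/|\Delta_bp|\}$, with $\lambda_b\Delta_bz\le0$; if $\Delta_bp=0$, take $|\lambda_b|:=L$. Then $\lambda_b^2\Delta_bp\le|\lambda_b\Delta_bz|$, so (\ref{disc}) yields
\begin{equation}\label{lz}
\textstyle\sum_b\Phi_b|\lambda_b\Delta_bz|\le1+\eta_k^{1/2}\,.
\end{equation}
Choose $\kappa>0$ with $\kappa\sum_b\Phi_b\le\e$, and define
$$
d_b:=\max\{|\Delta_bU|,\ |\Delta_bz|/L,\ \kappa\}\,.
$$
Then $|\Delta_bz|/d_b\le|\lambda_b|$. Considering which of the three numbers is the largest, we also find
$$
0\le d_b-\Delta_bU\le2(\Delta_bU)^-+2L^{-2}|\lambda_b\Delta_bz|+2\kappa\,.
$$
Therefore (\ref{neg}) and (\ref{lz}) give
\begin{equation}\label{res}
\sum_b\Phi_b(d_b-\Delta_bU)\to0\,,\qquad\limsup_k\sum_b\frac{\Phi_b}{d_b}(\Delta_bz)^2\le1\,.
\end{equation}
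We now build, for each $b$, a wire with resistance close to $d_b/\Phi_b$.

\smallskip
\emph{Step 4: the cracks.} Let $Q$ be a bad square with centre $x_Q$. Parametrize $\partial Q$ by arc length, $\gamma\colon[0,4\e]\to\partial Q$, starting from a vertex, and identify each $I$ with its parameter interval. The map
$$
\Lambda(s,r):=x_Q+\Big(1-\frac r{8\e}\Big)(\gamma(s)-x_Q)\,,\qquad(s,r)\in(0,4\e)\times[0,4\e]\,,
$$
is injective and locally bi-Lipschitz with absolute constants. It sends horizontal and vertical segments to polygonal lines. Put $T_I:=\Lambda(I\times(0,\e))$.

Let $m_I$ be the mean of $|\tau'|$ on $I$, and let $\ell_b:=\Phi_b/(2\max\{m_{I_b^-},m_{I_b^+}\})$. By (\ref{bal}), the numbers $\ell_b$ of the pairs containing $I$ add up to at most $|I|/2$. Moreover, by (\ref{bal}) and (\ref{m2}),
\begin{equation}\label{par}
\e\sum_{b\text{ in }Q}\frac{\Phi_b^2}{\ell_b}\le2\e\sum_Im_I^2|I|\le Ce_Q\,.
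\end{equation}
Choose pairwise disjoint closed intervals $a_b^\pm\subset I_b^\pm$ of length $\ell_b$, in the same order as the intervals $\alpha_b^\pm$. Write $a_b^-\cup a_b^+=\{s:h_b\le|s-c_b|\le h_b+\ell_b\}$ and define the wire
$$
W_b:=\Lambda\big(\{(s,r):r>\e,\ h_b<\max\{|s-c_b|,\,r-2\e\}<h_b+\ell_b\}\big)\,.
$$
In the coordinates $(s,r)$ this is a $\sqcap$-shaped strip of width $\ell_b$, standing on the two bases $a_b^\pm\times\{\e\}$. Since the sets $R_b$ are disjoint, two pairs $a_b^\pm$ and $a_{b'}^\pm$ never interlace. Hence the wires have disjoint closures.

The segment $\Sigma_b:=\Lambda(a_b^-\times\{3\e/2\})$ divides $W_b$ into two parts $W_b^\pm$, adjacent to $T_{I_b^\pm}$. Let $x_b$ be its midpoint. For a small absolute constant $c$, the disc $B(x_b,\rho_b)$ with $\rho_b:=c\,\ell_b$ is contained in $\Lambda(a_b^-\times(\e,2\e))$. Put
$$
\rho_b':=\rho_b\exp\Big(-\frac{\pi d_b}{2\Phi_b}\Big)\,.
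$$
Let $K$ be the union, over all bad squares, of the following closed sets:
\begin{itemize}
\item the boundaries of the sets $T_I$ and $W_b$, with the open segments $I$ and the open bases of the wires removed;
\item the sets $\Sigma_b\setminus B(x_b,\rho_b')$.
\end{itemize}
Define $A_k:=O_k\setminus K$. Its boundary lies in the bad squares, and has length at most $C_1\e N_Q$ in $Q$, with $C_1$ absolute. So (a) follows from (\ref{riem}).

\smallskip
\emph{Step 5: the functions.} Define $\xi_b$ on $W_b\cap A_k$ as follows. It equals $1/2$ on $B(x_b,\rho_b')$. Outside $B(x_b,\rho_b)$ it equals $0$ on $W_b^-$ and $1$ on $W_b^+$. On the two half annuli in between,
$$
\xi_b(x):=\frac12\pm\frac{\Phi_b}{\pi d_b}\log\frac{|x-x_b|}{\rho_b'}\qquad\text{in }W_b^\pm\,.
$$
For $w\in H^1(A_k)$ let $w_b^\pm(\rho)$ be the mean of $w$ on $W_b^\pm\cap\partial B(x_b,\rho)$, and put
$$
X_b(w):=w_b^+(\rho_b)-w_b^+(\rho_b')+w_b^-(\rho_b')-w_b^-(\rho_b)\,.
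$$
In polar coordinates we find
\begin{equation}\label{xi}
\int_{W_b}\nabla\xi_b\cdot\nabla w\,dx=\frac{\Phi_b}{d_b}X_b(w)\,,\qquad\int_{W_b}|\nabla\xi_b|^2dx=\frac{\Phi_b}{d_b}\,.
\end{equation}
In particular $|X_b(w)|\le(d_b/\Phi_b)^{1/2}\|\nabla w\|_{L^2(W_b)}$.

For $q\in\{U,z\}$ we define $q_k$ on $A_k$ by the following rules.
\begin{itemize}
\item On a good square, $q_k$ is the bilinear interpolation of the values of $q$ at the vertices.
\item On $T_I$ we set $q_k:=q_I$, unless $I$ is a side of a good square. In that case $q_k\circ\Lambda$ interpolates linearly in $r$ between the trace from the good square and $q_I$.
\item On $W_b$ we set $q_k:=q_{I_b^-}+\xi_b\,\Delta_bq$.
\item On the rest of $A_k$, which is a union of connected components, $q_k:=0$.
\end{itemize}
Then $q_k\in H^1(A_k)$ and $\|q_k\|_\infty\le\|q\|_\infty$. In a bad square,
\begin{equation}\label{hub}
\sum_I\int_{T_I}|\nabla q_k|^2dx\le C\sum_I(\osc_Iq)^2\le Ce_Q\,.
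\end{equation}

On a good square $Q$, the derivative $\partial_iq_k$ is a convex combination of the means of $\partial_iq$ on two opposite sides. Hence
\begin{align*}
\int_Q|\nabla q_k-\Xi|^2dx&\le C\e\int_{\partial Q}|\nabla q-\Xi|^2+C\e^2(\osc_Q\Xi)^2,\\
\int_Q|q_k-g|^2dx&\le C\e\int_{\partial Q}\big(|q-g|^2+\e^2|\nabla q|^2\big)+C\e^2(\osc_Qg)^2.
\end{align*}
Let $E_k$ be the union of the good squares. We sum these inequalities, use (\ref{riem}), and let $\Xi\to\nabla q$ and $g\to q$. This gives
\begin{equation}\label{good}
\|q_k-q\|_{L^2(E_k)}+\|\nabla q_k-\nabla q\|_{L^2(E_k)}\to0\,.
\end{equation}
Now (b) follows from (\ref{small}), (\ref{res}), (\ref{xi}), (\ref{hub}), and (\ref{good}).

\smallskip
\emph{Step 6: the equation.} Let $w\in H^1(A_k)$ and let $Q$ be bad. Denote by $\bar w_I$ the mean of $w$ on $I$, and by $\bar w_b^\pm$ the mean of $w\circ\Lambda$ on $a_b^\pm\times\{\e\}$. We integrate along the lines $s=\text{const}$ and use the trace and Poincar\'e inequalities in the square $I\times(0,|I|)$. For $r=0$ and $r=\e$ this gives
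\begin{equation}\label{tr}
\int_Iw^2\le\frac C\e\|w\|^2_{H^1(T_I)}\,,\qquad
\int_I|w(\Lambda(s,r))-\bar w_I|^2ds\le C\e\|\nabla w\|^2_{L^2(T_I)}\,.
\end{equation}
In the coordinates $(s,r)$, each of $W_b^\pm$ is a chain of at most $C\e/\ell_b$ squares of side $\ell_b$ with bounded overlap. Hence
$$
|w_b^\pm(\rho_b)-\bar w_b^\pm|\le C(\e/\ell_b)^{1/2}\|\nabla w\|_{L^2(W_b)}\,.
$$
The disc $B(x_b,\rho_b')$ is contained in $A_k$, so by scaling $|w_b^+(\rho_b')-w_b^-(\rho_b')|\le C\|\nabla w\|_{L^2(W_b)}$. Therefore
\begin{equation}\label{wire}
|X_b(w)-(\bar w_b^+-\bar w_b^-)|\le C(\e/\ell_b)^{1/2}\|\nabla w\|_{L^2(W_b)}\,.
\end{equation}

Write $\approx$ for equality up to an error bounded by $Ce_Q^{1/2}\|w\|_{H^1(A_k\cap Q)}$. Then
\begin{align*}
\int_{\partial Q}w\,\sigma\cdot n&\approx\int_{\partial Q}w\,\tau'\cdot n\approx\sum_I\bar w_I\int_I\tau'\cdot n=\sum_{b\text{ in }Q}\Phi_b(\bar w_{I_b^+}-\bar w_{I_b^-})\\
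&\approx\sum_{b\text{ in }Q}\Phi_b(\bar w_b^+-\bar w_b^-)\approx\sum_{b\text{ in }Q}\Phi_bX_b(w)\,.
\end{align*}
The first two steps use (\ref{m2}) and (\ref{tr}), and the equality is (\ref{bal}). The last two use the Cauchy-Schwarz inequality and (\ref{par}), together with (\ref{tr}) and (\ref{wire}) respectively.

On the other hand, (\ref{xi}) and (\ref{hub}) give
$$
\int_Q\nabla U_k\cdot\nabla w\,dx\approx\sum_{b\text{ in }Q}\Phi_b\frac{\Delta_bU}{d_b}X_b(w)\,.
$$
Since $0\le d_b-\Delta_bU\le2d_b$, we have
$$
\Phi_b\Big(1-\frac{\Delta_bU}{d_b}\Big)|X_b(w)|\le\big(2\Phi_b(d_b-\Delta_bU)\big)^{1/2}\|\nabla w\|_{L^2(W_b)}\,.
$$
We sum over the bad squares and use (\ref{small}) and (\ref{res}). Uniformly in $w$, we obtain
$$
\Big|\sum_{Q\text{ bad}}\Big(\int_Q\nabla U_k\cdot\nabla w\,dx-\int_{\partial Q}w\,\sigma\cdot n\Big)\Big|\le o(1)\|w\|_{H^1(A_k)}\,.
$$
The traces of $w$ from two adjacent squares agree, and $\sigma=0$ on $\partial O_k$. So (\ref{green}) gives
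$$
\int_{E_k}(\sigma\cdot\nabla w-fw)\,dx=-\sum_{Q\text{ bad}}\int_{\partial Q}w\,\sigma\cdot n\,.
$$
The last two formulas, together with (\ref{small}) and (\ref{good}), prove (c).

Taking $w=U_k$ in (c) shows that $\nabla U_k$ is bounded in $L^2$. By (\ref{good}) it follows that $\nabla U_k\wto\nabla U$. Taking $w=\zeta^2U_k$ we obtain the limit in (d). By weak lower semicontinuity $\langle P_\sigma U,\zeta^2\rangle\ge0$ for every $\zeta$, and hence $P_\sigma U\ge0$.
\end{proof}

\section{PROOF OF THE FORMULA FOR THE RELAXED SLOPE}

We begin with the necessity of the conditions. This part is valid in every dimension.

\begin{proof}[Proof of Theorem~\ref{main} (necessity)]
Let $(u_k,S_k)$ be an admissible sequence along which $|\partial\F|_b(u_k,S_k)$ has a finite limit, and let $f_k$ be given by (\ref{neu}). Passing to a subsequence, $u_k\to u$ a.e.\ and $f_k\wto f$ in $L^2(\Om)$. As in \cite{DT}, this gives (\ref{div}) and the lower bound $2\|f\|$. If $|\partial\F|(u_k,S_k)$ is bounded, it also gives (\ref{divb}).

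Suppose that $w_k\in SBV^2(\Om,S_k)$, $w_k\to w$, and $\nabla w_k\wto\nabla w$ in $L^2$. Testing (\ref{neu}) with $\varphi w_k$, where $\varphi\in C^\infty_c(\Om)$, we get
\begin{equation}\label{defect}
\langle Pw,\varphi\rangle=\lim_k\,(\nabla u_k|\varphi\nabla w_k)-(\nabla u|\varphi\nabla w)\,.
\end{equation}
For $w_k=u_k$ this reads $\langle Pu,\varphi\rangle=\lim_k\int\varphi|\nabla u_k-\nabla u|^2dx$, which proves (A).

Write $\hat u=\vartheta(u)$, where $\vartheta$ is $\arctan$ or the identity, and put $h:=\sqrt{\vartheta'}$. Both $h$ and $h'/h$ are bounded. Let $z_k$ and $z$ be as in ($\sigma$2), and define
$$
w_k:=h(u_k)z_k+\lambda\vartheta(u_k)\,,\qquad w:=h(u)z+\lambda\hat u\,.
$$
The function $w$ is bounded. On $S\setminus S(u)$ its jump is $h(u)[z]\ne0$. On $S(u)$ its jump is nonzero a.e., except for countably many $\lambda$. So we can fix $\lambda$ such that $S(w)\simeq S$.

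Put $X_k:=h(u_k)\nabla u_k$ and $Z_k:=\nabla w_k/h(u_k)$. These sequences converge weakly in $L^2$ to the corresponding fields $X$ and $Z$. By (\ref{defect}),
$$
\langle P\hat u,\varphi^2\rangle=\lim_k\|\varphi(X_k-X)\|^2,\qquad
\langle Pw,\varphi\rangle=\lim_k\,(\varphi(X_k-X)|Z_k-Z)\,.
$$
By the Cauchy-Schwarz inequality, a small positive multiple of $w$ satisfies (B).
\end{proof}

From now on $\sigma:=\nabla u$, and all functions defined on $\Om$ are extended by zero. For the slope without boundary conditions we need to know that nothing concentrates on $\partial\Om$.

\begin{lemma}\label{bdry}
Assume (\ref{div}) and (\ref{divb}). If a bounded $z\in SBV^2(\Om)$ satisfies (\ref{B}), then (\ref{B}) holds for all $\varphi\in C^\infty_c(\R^2)$.
\end{lemma}

\begin{proof}
By (\ref{divb}), $f$ has zero mean on each component of $\Om$. Let $\sigma_0$ be given there by Theorem~\ref{BB}. Then $\tau:=\sigma-\sigma_0=\nabla^\perp v$ with $v\in H^1_{loc}(\R^2)$, and outside $\Om$ the function $v$ takes values in a finite set $V$. Let $\chi\in C^\infty_c(\Om)$ with $0\le\chi\le1$, and put
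$$
\psi_\delta:=\min\{1,\dist(v,V)/\delta\}\,,\qquad\xi:=1-(1-\chi)(1-\psi_\delta)\,.
$$
For $\varphi\in C^\infty_c(\R^2)$ we have $\varphi\xi\in H^1_0(\Om)\cap L^\infty(\Om)$, so (\ref{B}) holds for $\varphi\xi$.

Let $q\in\{\hat u,z\}$, $m\in\{1,2\}$, and $\eta:=\varphi^m(1-\xi^m)$. We have $\tau\cdot\nabla\psi_\delta=0$, and $\psi_\delta\to1$ a.e.\ on $\{\tau\ne0\}$. By dominated convergence, $\langle P_\tau q,\eta\rangle\to0$ as $\delta\to0$. Since $P_{\sigma_0}q=\sigma_0\cdot D^jq$, mollifying $\eta$ gives
$$
|\langle P_{\sigma_0}q,\eta\rangle|\le\|\varphi\|^m_\infty\,|Dq|(\R^2)\sup_{\{\chi<1\}}|\sigma_0|\,.
$$
The right-hand side tends to $0$ when the sets $\{\chi=1\}$ exhaust $\Om$. We conclude by letting first $\delta\to0$ and then $\chi\to1$.
\end{proof}

We shall use Ambrosio's theorem \cite[Theorems~4.7 and~4.8]{AFP} in the following form. Suppose that $w_k\to w$ a.e.\ and that $\|w_k\|_\infty+\|\nabla w_k\|+\hone(S(w_k))$ is bounded. Then $w\in SBV^2(\Om)$, $\nabla w_k\wto\nabla w$ in $L^2$, and $\int_{S(w)}\phi\,d\hone\le\liminf_k\int_{S(w_k)}\phi\,d\hone$ for every nonnegative $\phi\in C_c(\Om)$.

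\begin{proof}[Proof of Theorem~\ref{main} (sufficiency)]
We treat $\rs_b$ (first case) and $\rs$ (second case) together. Let $z$ be as in (B). Note that (\ref{B}) implies $P\hat u\ge0$.

\smallskip
\emph{Step 1: truncation.} If $\chi\in C^\infty_c(\Om)$ and $0\le\chi\le1$, then $P_{\chi\sigma}=\chi P$. Since $\chi^2\le\chi$, the data $\chi\sigma$, $\hat u$, $z$ satisfy (\ref{hyp}). By Proposition~\ref{core}(d),
\begin{equation}\label{chain}
P\,\Theta(\hat u)\ge0\quad\text{in }\Om\,,\qquad\text{if }\Theta\in C^1(\R),\ \Theta(0)=0,\ \Theta'\ge1\,.
\end{equation}
If $\hat u=u$, let $\Theta_M$ be the identity. Otherwise, for $M\ge0$, define $\Theta_M$ by $\Theta_M(0)=0$ and
$$
\Theta_M'(t):=1+\min\{M^2,\tan^2t\}\ \text{ for }|t|<\pi/2\,,\qquad\Theta_M'(t):=1+M^2\ \text{ elsewhere}.
$$
The functions $u^M:=\Theta_M(\hat u)$ satisfy $|u^M|\le|u|$ and $\nabla u\cdot\nabla u^M\ge0$. Moreover $u^M\to u$ and $\nabla u^M\to\nabla u$ in $L^2$ as $M\to\infty$. Apply (\ref{chain}) to $t+\lambda(\Theta_{M'}-\Theta_M)(t)$ with $M'>M$. Letting $\lambda\to\infty$ and then $M'\to\infty$, we obtain
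\begin{equation}\label{mass}
0\le Pu^M\le Pu\qquad\text{in }\Om\,.
\end{equation}

\smallskip
\emph{Step 2: moving the boundary.} Since $\partial\Om$ is Lipschitz, there is a field $Y\in C^\infty_c(\R^2;\R^2)$ such that, for small $t>0$, the diffeomorphism $\Psi_t:={\rm id}+tY$ maps $\overline\Om$ into $\Om$. Let $\Psi:=\Psi_t$ in the first case and $\Psi:=\Psi_t^{-1}$ in the second. Put $O:=\Psi^{-1}(\Om)$, so that $\overline\Om\subset O$ in the first case and $\overline O\subset\Om$ in the second.

In the first case choose $\chi\in C^\infty_c(O)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline\Om$. In the second let $\chi:=1$. Define
$$
\sigma':=\chi\det(D\Psi)\,(D\Psi)^{-1}(\sigma\circ\Psi)\,,\qquad p:=\hat u\circ\Psi\,,\qquad z':=z\circ\Psi\,,
$$
and $U:=\Theta_M(p)=u^M\circ\Psi$. Then $f':=-\dv\sigma'\in L^2(\R^2)$, and a change of variables gives
$$
\langle P_{\sigma'}(q\circ\Psi),\varphi\rangle=\langle Pq,(\chi\varphi)\circ\Psi^{-1}\rangle\,.
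$$
Hence $\sigma'$, $p$, $z'$ satisfy (\ref{hyp}); in the second case we use Lemma~\ref{bdry}.

If $\zeta=1$ near $\overline O\cup\overline\Om$, then $\langle P_{\sigma'}U,\zeta^2\rangle$ is bounded independently of $t$ and $M$. In the first case it is at most $Pu(\Om)$, by (\ref{mass}). In the second it equals $(f|u^M)-(\nabla u|\nabla u^M)\le\|f\|\,\|u\|$.

Let $\eta\in(0,1)$. For $M$ large and then $t$ small, the differences
$$
U-u\,,\qquad\nabla U-\sigma'\,,\qquad f'-f\,,\qquad z'-z
$$
have norm less than $\eta$ in $L^2(\Om)$. The norms $\|\nabla U\|$ and $\|\nabla z'\|$ stay bounded. The set $J$ of Proposition~\ref{core} is $\Psi^{-1}(S\cup\partial\Om)$ up to a null set, and $\hone\lfloor J$ converges weakly$^*$ to $\hone\lfloor(S\cup\partial\Om)$ as $t\to0$.

\smallskip
\emph{Step 3: exact solutions.} Apply Proposition~\ref{core} to these data. Choose $g\in C^\infty_c(\R^2)$ and $G\in C^\infty_c(\R^2\setminus\overline\Om;\R^2)$ such that, in $L^2(\R^2)$,
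$$
\|g-f'-U\|<\eta\,,\qquad\|G-\nabla U+\sigma'\|<2\eta\,.
$$
For a bounded open set $A$ let $y_A\in H^1(A)$ be the solution of
\begin{equation}\label{exact}
\int_A(\nabla y_A\cdot\nabla w+y_Aw)\,dx=\int_A(G\cdot\nabla w+gw)\,dx\qquad\forall w\in H^1(A)\,.
\end{equation}
By (b) and (c), $\|y_{A_k}-U_k\|_{H^1(A_k)}\le4\eta$ for large $k$. We fix such a $k$, with $\overline A_k\subset\Om$ in the second case.

Remove from $A_k$ a thin neighbourhood of each segment of $\partial A_k$, and round off the corners. We obtain $C^\infty$ open sets $A^j\subset\subset A_k$ which exhaust $A_k$ and satisfy
$$
\limsup_j\int_{\partial A^j}\phi\,d\hone\le2\int_{\partial A_k}\phi\,d\hone\qquad\forall\phi\in C_c(\R^2),\ \phi\ge0\,.
$$
The functions $y_{A^j}$ and their gradients, extended by zero, converge strongly in $L^2$ to $y_{A_k}$ and $\nabla y_{A_k}$. Indeed, every weak limit belongs to $H^1(A_k)$ and solves (\ref{exact}), and the choice $w=y_{A^j}$ shows that the norms converge. By elliptic regularity $y_{A^j}\in C^\infty(\overline{A^j})$. For large $j$ define, on $\Om$,
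$$
S^*:=\Om\cap\partial A^j,\quad u^*:=y_{A^j}1_{A^j},\quad f^*:=(g-y_{A^j})1_{A^j},\quad z^*:=z_k1_{A^j}\,.
$$
Then $S^*=S(1_{A^j})$ is a jump set, $u^*,z^*\in SBV^2(\Om,S^*)$, and $\nabla u^*$ is bounded.

The zero extension of any $\varphi\in SBV^2_0(\Om,S^*)$ belongs to $H^1(A^j)$. In the second case the same is true for every $\varphi\in SBV^2(\Om,S^*)$. Since $G=0$ on $\Om$, (\ref{exact}) gives $(\nabla u^*|\nabla\varphi)=(f^*|\varphi)$ for these $\varphi$. By Theorem~\ref{slope}, the relevant slope at $(u^*,S^*)$ equals $2\|f^*\|$.

For $k$ and $j$ large, $\|u^*-u\|+\|f^*-f\|+\|z^*-z\|\le C\eta$. By (b), (d), and Step~2, the quantities $\|\nabla u^*\|$, $\|\nabla z^*\|$, and $\|z^*\|_\infty$ are bounded independently of $\eta$.

\smallskip
\emph{Step 4: conclusion.} Let $\eta\to0$ and use a diagonal argument on a countable dense family of functions $\phi$. We obtain $u_i$, $S_i$, $f_i$, $z_i$ with the bounds just stated, such that $u_i\to u$, $f_i\to f$, and $z_i\to z$ in $L^2(\Om)$ and a.e., and
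\begin{equation}\label{len}
\limsup_i\int_{S_i}\phi\,d\hone\le2C_0\int_{S\cup\partial\Om}\phi\,d\hone\qquad\forall\phi\in C_c(\R^2),\ \phi\ge0\,.
\end{equation}
In particular $\hone(S_i)$ is bounded. Ambrosio's theorem, applied to $z_i$ and to the truncations of $u_i$, gives $\nabla z_i\wto\nabla z$ and $\nabla u_i\wto\nabla u$. Thus ($\sigma$2) holds.

If $w$ is a limit as in ($\sigma$1), the same theorem and (\ref{len}) give $\hone\lfloor S(w)\le2C_0\,\hone\lfloor S$ in $\Om$. So ($\sigma$1) holds too. The sequence $(u_i,S_i)$ is therefore admissible, and its slopes converge to $2\|f\|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Condition (B) implies $P\hat u\ge0$. Conversely, if $\nu:=P\hat u\ge0$, then (\ref{B}) holds with $z=0$. This is enough for (\ref{mass}) and for Lemma~\ref{bdry}. Under (A), the measure $\nu$ is finite by (\ref{mass}) with $M=0$. Under (\ref{divb}) it is finite by Lemma~\ref{bdry}, since it extends to a nonnegative distribution with compact support. By the Cauchy-Schwarz inequality, $z:=(1+\nu(\Om))^{-1/2}\hat u$ satisfies (B).
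\end{proof}

\section{SHARPNESS OF THE CONDITIONS}

In each of the following examples (\ref{div}) holds with $f=0$ and $Pu\ge0$, but the relaxed slope is infinite. The first one concerns cracks larger than $S(u)$.

\begin{example}\label{ex1}
Let $\Om:=(-1,1)^2$, $S:=(-1,1)\times\{0\}$, and $u_t:=x_2+t1_{\{x_2>0\}}$. For $w\in SBV^2(\Om,S)$ we have $Pw=[w]\hone\lfloor S$. For $t>0$, Corollary~\ref{cor} gives $\rs_b(u_t,S)=0$. For $t=0$ condition (A) holds but (B) fails, so $\rs_b(u_0,S)=+\infty$. In particular, the relaxed slope is not itself lower semicontinuous.
\end{example}

The next example shows that the mass of $Pu$ is not automatically finite.

\begin{example}\label{ex2}
In polar coordinates let $\Om:=\{0<\rho<1/2,\ 0<\theta<\pi\}$, $S:=\Om\cap\{x_1=0\}$, and
$$
u:=1_{\{x_1>0\}}-\arctan(\theta/|\log\rho|)\,.
$$
The second term is the imaginary part of $\log\log(1/(x_1+ix_2))$, so it is harmonic and has finite energy. We find
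$$
Pu=\frac{|\log\rho|}{\rho\,(\log^2\rho+\pi^2/4)}\,\hone\lfloor S\,.
$$
This measure is nonnegative and has infinite mass. Hence $\rs_b(u,S)=+\infty$.
\end{example}

For unbounded $u$ one cannot replace $\arctan u$ by $u$, even when $S=S(u)$.

\begin{example}\label{ex3}
Fix a small $\theta>0$. Let $\phi\colon\R\to[0,1]$ be continuous and symmetric about $1/2$. We require that $\phi=0$ on $(-\infty,\theta]$, that $\phi=1$ on $M:=(2\theta,1-2\theta)$, and that on $[\theta,2\theta]$ it be the Cantor function of the Cantor set with ratio $1/4$. The components of $(0,1)\setminus{\rm supp}\,D\phi$ other than $M$ are called the children of $(0,1)$. For small $\theta$ their lengths, raised to the power $2/3$, add up to less than $1/2$.

Iterating by similarity we obtain a tree of intervals $B$, with rescaled copies $\phi_B$ and $M_B$. If $g(B)$ is the generation of $B$, then
\begin{equation}\label{tree}
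\textstyle\sum_B2^{g(B)}|B|^{2/3}<+\infty\,.
\end{equation}
The intervals $M_B$ are disjoint and cover almost all of $(0,1)$.

Over each $B\times\{0\}$ erect the isosceles right triangle having it as hypotenuse. Let $V$ be the interior of the triangle over $(0,1)$, with the triangles over the children removed. It is a Lipschitz domain. Let $h\in H^1(V)$ solve
$$
\int_V\nabla h\cdot\nabla\varphi\,dx=-\int\varphi(s,0)\,dD\phi(s)\qquad\forall\varphi\in H^1(V)\cap C^0(\overline V)\,.
$$
Since $\phi$ is H\"older continuous and piecewise monotone, the right-hand side is bounded on $W^{1,q}(V)$ for some $q<2$. So $h$ exists, and it is continuous on $\overline V$ by De Giorgi's theorem. Let $V_B$ and $h_B$ be the copies of $V$ and $h$ over $B$.

The bounded function
$$
F(s):=-\|h\|_\infty\sum_B|B|^{2/3}|D\phi_B|((s,1))
$$
is constant on each $M_B$. Define numbers $a_B$ recursively by requiring $\sum_{B'\supset B}a_{B'}\phi_{B'}=F$ on $M_B$. Then $|a_B|\le2^{g(B)}\|F\|_\infty$, and $\sum_Ba_B\phi_B=F$ in $L^1(0,+\infty)$. Put
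$$
u:=a_B|B|^{-1/3}+|B|^{1/3}h_B\qquad\text{on }V_B\,,
$$
extend $u$ as an odd function of $x_2$, and let $u:=0$ elsewhere. By (\ref{tree}), $u\in SBV^2(\R^2)$. By symmetry, $\dv(\nabla u)=0$ in $\R^2$.

In $\Om:=(0,2)\times(-1,1)$, testing the equations for $h_B$ with $u\varphi$ shows that $Pu$ is the following measure on the axis:
$$
Pu=2\sum_B\big(a_B+|B|^{2/3}h_B\big)D\phi_B=2\sum_B|B|^{2/3}\big(\|h\|_\infty|D\phi_B|+h_BD\phi_B\big)\,.
$$
Thus (\ref{div}), (\ref{divb}), and (A) hold.

However, $\nabla u=\nabla^\perp v$ with $v\in H^1_0(\Om)$, $v\ne0$. The function $\psi:=\min\{|v|,1\}\ge0$ satisfies $\nabla u\cdot\nabla\psi=0$, and so
$$
\langle P\arctan u,\psi\rangle=-\int_\Om\frac{\psi|\nabla u|^2}{1+u^2}\,dx<0\,.
$$
Hence (B) fails, and both relaxed slopes at $(u,S(u))$ are infinite.
\end{example}

Finally, in $\R^3$ the same phenomenon occurs for bounded functions. Here the definitions are those of the Introduction, with ${\mathcal H}^2$ in place of $\hone$.

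\begin{example}\label{ex4}
Let $\Om:=(-1,2)^2\times(-1,1)$. Let $\Sigma_1,\dots,\Sigma_4$ be the maps $x\mapsto x/3+b$ with $b\in\{0,2/3\}^2\times\{0\}$. Let $m$ be the self-similar probability measure on their attractor.

Choose three disjoint closed discs $\Delta_1,\Delta_2,\Delta_3$ inside the top face of the box $(0,1)^2\times(1/3,1)$. Choose three Lipschitz domains $V_l$ in the box, with disjoint closures, such that $\overline V_l$ meets the boundary of the box exactly in $\Delta_l\cup\bigcup_i\Sigma_i(\Delta_l)$. Let $h_l$ be harmonic in $V_l$, with uniformly distributed outward flux $1$ through $\Delta_l$, $-1/4$ through each $\Sigma_i(\Delta_l)$, and $0$ elsewhere. The function $h_l$ is bounded. Adding a constant, we may assume that $\frac34\sup h_l\le\inf h_l$.

Let $(q_l):=(1,-2,1)$ and $(c_l):=(0,1,3)$. For every composition $\Sigma$ of $j\ge0$ of the four maps, put
$$
u:=c_l+q_l(3/4)^j\,h_l\circ\Sigma^{-1}\qquad\text{on }\Sigma(V_l)\,,
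$$
and let $u:=0$ elsewhere. Generation $j$ has energy at most $C(3/4)^j$ and boundary area at most $C(4/9)^j$. So $u$ is a bounded element of $SBV^2(\Om)$.

The fluxes match on the discs joining consecutive generations. On these discs the upward flux and the upward jump both have the sign of $q_l$. Since $\sum_lq_l=0$, integration by parts on the first $j$ generations, with $j\to\infty$, gives $\dv(\nabla u)=0$ in $\Om$. In the same way, for every nondecreasing $\vartheta\in C^1(\R)$,
$$
P\vartheta(u)=\mu_\vartheta+\sum_lq_l\vartheta(c_l)\,m\,,
$$
where $\mu_\vartheta\ge0$ is a finite measure concentrated on the discs, and hence singular with respect to $m$. Now $\sum_lq_lc_l=1$, so (A) holds. But $\sum_lq_l\arctan c_l=\arctan3-\pi/2<0$, so $P\arctan u$ is not nonnegative. By the necessity part of Theorem~\ref{main}, $\rs_b(u,S(u))=+\infty$.
\end{example}

\end{document}
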